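\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the large deviation principle for\\ lifted pullbacks of delta functions%
\footnote{{\bf Mathematics Subject Classification:} 60F10, 60H07, 60L20, 60J60.
{\bf Keywords:} large deviations, rough paths, Malliavin calculus, pinned diffusions.}}
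\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inahama proved a large deviation principle on the geometric rough path space for the Wiener measure pinned at the end point of a strongly hypoelliptic diffusion with small noise. We give a short proof, in which each of the two estimates is a direct comparison with the unpinned measure. The lower estimate comes from Brouwer's fixed point theorem and the Lipschitz continuity of the Lyons--It\^o map. The upper estimate comes from one cut-off function and integration by parts. No asymptotic expansion, capacity estimate or heat kernel estimate is used, and the bracket condition is needed only at the starting point.
\end{abstract}

\section{Introduction}

A large deviation principle (LDP) for strongly hypoelliptic diffusions conditioned on a projection of their end point was stated without proof by Takanobu and Watanabe \cite{tw} in 1993. Inahama \cite{in2} deduced it from a stronger theorem, an LDP for the rough path lift of the conditioned driving noise. The purpose of this note is to give a simpler proof of that theorem.

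We first review earlier work. Hsu \cite{hsu} treated Brownian bridges on compact Riemannian manifolds, and Bailleul \cite{bai} extended his method to hypoelliptic bridges on compact manifolds. These are results on the path space of the diffusion, and their proofs start from heat kernel estimates. The approach through rough paths builds on the Schilder theorem of Ledoux, Qian and Zhang \cite{lqz}. It was introduced in the elliptic case in \cite{in1}, extended in \cite{in2}, and carried over to sub-Riemannian manifolds in \cite{in3}. Its upper estimate is used in \cite{it}, and a version for fractional Brownian motion under ellipticity is in \cite{in4}. We know of no proof of the theorem of \cite{in2} by another method.

In \cite{in2}, the lower estimate requires four things:
\begin{itemize}
\item a quantitative induction on the length of Lie brackets;
\item an approximation of constrained controls by elements of the dual of the Wiener space;
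\item continuity of the Malliavin covariance on rough path space;
\item a localized form of Watanabe's asymptotic expansion theorem.
\end{itemize}
The upper estimate passes from balls to compact sets and then to closed sets. The last step needs a compact embedding of Besov spaces and a large deviation estimate for capacities.

We use none of these. For the lower estimate, we translate the noise in finitely many directions. By Brouwer's theorem, every rough path near a regular control has a small translate that hits the target exactly. By Lipschitz continuity, a whole ball of translates hits the target approximately, and the volume of this ball bounds the density from below. For the upper estimate, we cover a level set of Schilder's rate function, which is already compact, instead of the given closed set. Exponential tightness is then unnecessary. The substantial results that we quote are the unpinned Schilder theorem, Lyons' continuity theorem and the Kusuoka--Stroock bound. All three are also quoted in \cite{in2}.

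Several ideas are borrowed. Cut-offs made from Besov norms, and their combination with integration by parts and H\"older's inequality, come from \cite{in1,in2}. Proposition \ref{pr.reg} is Proposition 3.1 (i) of \cite{in2}, and we too prove it by inserting small loops. We replace the estimates given there by a differentiation argument of a kind familiar in control theory (cf.\ \cite[Chapter 1]{ri}). Bounding a density from below by perturbing the noise in finitely many directions goes back to Bismut \cite{bi}; see also \cite{le,bl,aks} and, for rough paths, \cite{ip}. That method normally rests on the inverse function theorem and hence on derivatives of the It\^o map. The version in Section \ref{sec.low} differentiates only the skeleton ODE.

Section \ref{sec.set} contains the setting and the theorem. Section \ref{sec.ode} shows that regular controls are dense. Section \ref{sec.pre} states the quoted results and derives two lemmas from them. The lower and upper estimates are proved in Sections \ref{sec.low} and \ref{sec.up}.

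\section{Setting and main result}\label{sec.set}

Let $(\mathcal W,\cH,\mu)$ be the classical Wiener space of $\R^d$-valued paths on $[0,1]$, and write $\|\cdot\|$ for the norm of $\cH$. Fix $x\in\R^n$ and vector fields $V_0,\dots,V_d$ on $\R^n$. We make two assumptions.

\medskip\noindent
{\bf (A1)} Each $V_i$ is smooth, and its derivatives of every order $\ge1$ are bounded.

\smallskip\noindent
{\bf (A2)$_x$} The values at $x$ of the fields $[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$, where $k\ge1$ and $1\le i_1,\dots,i_k\le d$, span $\R^n$.

\medskip\noindent
Assumption {\bf (A2)} of \cite{in2} is the second condition imposed at every point of $\R^n$.

For $\ve\in(0,1]$ and $h\in\cH$, let $X^\ve$ and $\phi(h)$ solve
\begin{align}
dX^\ve_t&=\ve\sum_{i=1}^dV_i(X^\ve_t)\circ dw^i_t+\ve^2V_0(X^\ve_t)\,dt, & X^\ve_0&=x,\label{sde}\\
d\phi_t&=\sum_{i=1}^dV_i(\phi_t)\,dh^i_t, & \phi_0&=x.\label{ode}
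\end{align}
Let $\Pi$ be the orthogonal projection onto a subspace of dimension $l\ge1$, which we identify with $\R^l$. Fix $a\in\R^l$ and put
\[
Y^\ve=\Pi X^\ve_1,\qquad \psi(h)=\Pi\phi_1(h),\qquad \cM=\{h\in\cH:\psi(h)=a\}.
\]

Let $\alpha$ and the positive integer $m$ satisfy
\begin{equation}\label{par}
\tfrac13<\alpha<\tfrac12,\qquad \beta:=\alpha-\tfrac1{4m}>\tfrac13,\qquad 4m\bigl(\tfrac12-\alpha\bigr)>1.
\end{equation}
For two rough paths $\bu=(\bu^1,\bu^2)$ and $\bv=(\bv^1,\bv^2)$, set
\begin{equation}\label{N}
N_{\bu}(\bv)=\iint_{0\le s<t\le1}\frac{|\bv^1_{s,t}-\bu^1_{s,t}|^{4m}+|\bv^2_{s,t}-\bu^2_{s,t}|^{2m}}{(t-s)^{1+4m\alpha}}\,ds\,dt ,
\end{equation}
with Euclidean norms in the numerator. We write $\Omega=G\Omega^B_{\alpha,4m}(\R^d)$ for the Besov geometric rough path space. It is the closure of the lifts of Lipschitz paths for the metric obtained by adding the $4m$-th root of the first part of (\ref{N}) to the $2m$-th root of the second part. Thus $N_\bu$ is continuous, and the sets $\{N_\bu<R\}$, $R>0$, form a neighbourhood base at $\bu$.

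The measures in the theorem are defined as follows. Let $\cL(w)\in\Omega$ be the limit of the lifts of the dyadic polygonal approximations of $w$. This limit exists outside a slim set, and $\cL$ is $\infty$-quasi-continuous \cite{ai,in1}. We write $\bW=\cL(w)$ for the Brownian rough path, $\ve\bW$ for its dilation, and $\bh=\cL(h)$ for the natural lift of $h\in\cH$.

The functional $Y^\ve$ is non-degenerate in Malliavin's sense (see Section \ref{sec.mal}), so $\delta_a(Y^\ve)$ is a positive Watanabe distribution. By Sugita's theorem \cite{su}, it is represented by a finite Borel measure $\theta^\ve$ on $\mathcal W$. This measure does not charge slim sets, and
\begin{equation}\label{sugita}
\int F\,d\theta^\ve=\E[F\,\delta_a(Y^\ve)]
\end{equation}
for every $\infty$-quasi-continuous $F\in\bD_\infty$. Let $\mu^\ve$ be the image of $\theta^\ve$ under $w\mapsto\ve\cL(w)$, and let $\hat\mu^\ve=\mu^\ve/\mu^\ve(\Omega)$ whenever the denominator is positive.

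Define $I_0,I_1:\Omega\to[0,\infty]$ by
\[
I_0(\bh)=\tfrac12\|h\|^2\quad(h\in\cH),\qquad I_1(\bh)=\tfrac12\|h\|^2\quad(h\in\cM),
\]
with the value $\infty$ at all other points.

\begin{tm}\label{tm.main}
Assume {\bf (A1)}, {\bf (A2)$_x$} and (\ref{par}).

\noindent{\rm (i)} The rate function $I_1$ is good, and every Borel set $A\subset\Omega$ satisfies
\[
-\inf_{A^\circ}I_1\le\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le-\inf_{\bar A}I_1 .
\]
{\rm (ii)} If $\cM\neq\emptyset$, then $\hat\mu^\ve$ satisfies an LDP on $\Omega$ as $\ve\searrow0$, with the good rate function $I_1-\min I_1$.
\end{tm}

Part (ii) follows from part (i). Indeed, if $\cM\ne\emptyset$, then $\inf I_1$ is finite, and it is attained because $I_1$ is good. Taking $A=\Omega$ gives $\ve^2\log\mu^\ve(\Omega)\to-\min I_1$. In particular $\mu^\ve(\Omega)>0$ for small $\ve$, and it remains to subtract this limit.

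\begin{re}
If the bracket condition holds everywhere, then $\cM\neq\emptyset$ by the Chow--Rashevskii theorem \cite[Chapter 1]{ri}: any two points of $\R^n$ are joined by a solution of the equation in (\ref{ode}). Hence Theorem \ref{tm.main} contains Theorem 2.1 of \cite{in2}. The LDP of Takanobu and Watanabe and the LDP for pinned diffusions follow from that theorem by contraction \cite[Section 7]{in2}.
\end{re}

\section{Skeleton ODE}\label{sec.ode}

Let $J$ solve $dJ_t=\sum_i\nabla V_i(\phi_t)J_t\,dh^i_t$ with $J_0={\rm Id}$. For a smooth vector field $Z$, put $Q^Z_t=J_t^{-1}Z(\phi_t)$. The map $h\mapsto\phi_1(h)$ is Fr\'echet differentiable. Variation of constants and the product rule give
\begin{equation}\label{Q}
D\phi_1(h)k=J_1\sum_{i=1}^d\int_0^1Q^{V_i}_t\,dk^i_t,\qquad dQ^Z_t=\sum_{i=1}^dQ^{[V_i,Z]}_t\,dh^i_t .
\end{equation}
We call $h$ \emph{regular} if $D\phi_1(h):\cH\to\R^n$ is onto. By the first formula and the continuity of $Q^{V_i}_t$ in $t$, this holds if the vectors $Q^{V_i}_t$ ($0\le t\le1$, $1\le i\le d$) span $\R^n$.

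\begin{pr}\label{pr.reg}
Every $h\in\cH$ is a limit in $\cH$ of regular controls $h^\delta$ with $\phi_1(h^\delta)=\phi_1(h)$.
\end{pr}

\begin{proof}
Since (\ref{ode}) has no drift, the final value of $(\phi,J)$ does not depend on the parametrization of the driving path. Moreover, a path followed by its reversal brings $(\phi,J)$ back to $(x,{\rm Id})$. For a polygonal path $\gamma$ in $\R^d$ starting at $0$, write $Q^Z(\gamma)$ for the final value of $Q^Z$.

Fix $\delta\in(0,1)$, and let $\Gamma$ be the set of such paths of length less than $\delta$. Let $S$ be the span of the vectors $Q^{V_j}(\gamma)$ with $\gamma\in\Gamma$ and $1\le j\le d$. Suppose that a field $Z$ satisfies $Q^Z(\gamma)\in S$ for all $\gamma\in\Gamma$. Extend $\gamma$ by a segment of small length $s$ in the $i$-th coordinate direction, and differentiate at $s=0$. By (\ref{Q}), we get $Q^{[V_i,Z]}(\gamma)\in S$. Thus every field in {\bf (A2)$_x$} has the property assumed of $Z$. For the constant path we have $Q^Z(\gamma)=Z(x)$, so $S=\R^n$.

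Choose a basis $Q^{V_{j_1}}(\gamma_1),\dots,Q^{V_{j_n}}(\gamma_n)$ of $\R^n$ with $\gamma_1,\dots,\gamma_n\in\Gamma$. On $[0,\delta]$, let $h^\delta$ run at constant speed along $\gamma_1$ and back, then along $\gamma_2$ and back, and so on. The speed is at most $2n$. On $[\delta,1]$, put $h^\delta_t=h_{(t-\delta)/(1-\delta)}$. Then $\phi_1(h^\delta)=\phi_1(h)$. Each basis vector occurs among the $Q^{V_j}_t$, so $h^\delta$ is regular. Finally,
\[
\|h^\delta\|^2\le4n^2\delta+\frac{\|h\|^2}{1-\delta},
\]
and $h^\delta\to h$ uniformly as $\delta\searrow0$. Hence $h^\delta\to h$ weakly in $\cH$ and $\limsup\|h^\delta\|\le\|h\|$, so the convergence is strong.
\end{proof}

\section{Preliminaries}\label{sec.pre}

\subsection{Facts from Malliavin calculus}\label{sec.mal}

We write $D$ for the $\cH$-derivative, $D^*$ for its adjoint, $\bD_\infty$ for the intersection of the Sobolev spaces $\bD_{p,r}$, and $\sigma_Y$ for the Malliavin covariance matrix of $Y$.

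\medskip\noindent
{\bf (M1)} \cite[Chapter 1]{nu}. On the sum of the Wiener chaoses of order at most a given integer, every Sobolev norm is equivalent to the $L^2$-norm. The operator $D^*:\bD_{p,r+1}(\cH)\to\bD_{p,r}$ is bounded for $1<p<\infty$. If $G\in\bD_\infty$, then $DG=0$ a.s.\ on $\{G=0\}$.

\medskip\noindent
{\bf (M2)} \cite[Section V.9]{iw}, \cite[Section 2.1]{nu}. Let $Y\in\bD_\infty(\R^l)$ be non-degenerate, that is, $(\det\sigma_Y)^{-1}\in L^p$ for all $p<\infty$. Put
\[
u_i=\sum_j(\sigma_Y^{-1})^{ij}DY^j,\qquad H_i(G)=G\,D^*u_i-\langle DG,u_i\rangle_{\cH}.
\]
For $F\in\bD_\infty$, the measure $\E[F;\,Y\in\cdot\,]$ on $\R^l$ has the continuous density
\[
b\mapsto\E[F\,\delta_b(Y)]=\E\bigl[\one_{\{Y^1>b^1,\dots,Y^l>b^l\}}\,H_l\circ\dots\circ H_1(F)\bigr].
\]

\noindent
{\bf (M3)} (Kusuoka--Stroock \cite{ks}; see also \cite[Section V.10]{iw}.) Under {\bf (A1)}, every Sobolev norm of $X^\ve_1$ is bounded for $\ve\in(0,1]$. If {\bf (A2)$_x$} also holds, then for each $p<\infty$ there are $C,\nu>0$ such that
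\[
\|(\det\sigma_{X^\ve_1})^{-1}\|_{L^p}\le C\ve^{-\nu}\qquad(0<\ve\le1).
\]

Since $\sigma_{Y^\ve}=\Pi\sigma_{X^\ve_1}\Pi^*$, the operator norms satisfy
\begin{equation}\label{proj}
|\sigma_{Y^\ve}^{-1}|\le|\sigma_{X^\ve_1}^{-1}|\le({\rm tr}\,\sigma_{X^\ve_1})^{n-1}(\det\sigma_{X^\ve_1})^{-1}.
\end{equation}
In particular, $Y^\ve$ is non-degenerate.

\subsection{Facts from rough path theory}

Let $G\Omega^H_\gamma$ denote the $\gamma$-H\"older geometric rough path space over $\R^d$, with its usual inhomogeneous metric. For $\alpha<\alpha'<1/2$ there are continuous embeddings $G\Omega^H_{\alpha'}\hookrightarrow\Omega\hookrightarrow G\Omega^H_\beta$ \cite[Appendix A.2]{fv}. The lift $\cL:\cH\to\Omega$ is continuous, because $|h_t-h_s|\le\|h\|(t-s)^{1/2}$ and $|\int_s^t(h_u-h_s)\otimes dk_u|\le\|h\|\|k\|(t-s)$.

\medskip\noindent
{\bf (R1)} (Schilder's theorem; \cite{lqz}, \cite[Section 13.6]{fv}.) Under $\mu$, the law of $\ve\bW$ satisfies an LDP with speed $\ve^{-2}$ and good rate function $I_0$ on $G\Omega^H_{\alpha'}$. By the first embedding, the same holds on $\Omega$.

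\medskip\noindent
{\bf (R2)} (Lyons' theorem; \cite[Chapters 10, 12 and 17]{fv}.) Suppose that the $V_i$ are bounded together with all their derivatives. For $(\bv,\ve)\in G\Omega^H_\beta\times[0,1]$, the rough differential equation
\[
dy_t=\sum_{i=1}^dV_i(y_t)\,dv^i_t+\ve^2V_0(y_t)\,dt,\qquad y_0=x,
\]
driven by $\bv$ has a unique solution $\Phi(\bv,\ve)\in C([0,1],\R^n)$. The map $\Phi$ is Lipschitz on bounded sets. It satisfies $\Phi(\bh,0)=\phi(h)$ for $h\in\cH$, and $\Phi(\ve\bW,\ve)=X^\ve$ a.s.\ for each $\ve>0$.

\medskip\noindent
{\bf (R3)} The translation of $\bv$ by a Lipschitz path $k$ is given by $(\tau_k\bv)^1=\bv^1+\mathbf k^1$ and
\[
(\tau_k\bv)^2_{s,t}=\bv^2_{s,t}+\mathbf k^2_{s,t}+\int_s^t\bigl(\bv^1_{s,u}\otimes\dot k_u+\dot k_u\otimes\bv^1_{u,t}\bigr)\,du .
\]
The added terms are $O(t-s)$, and they are linear or bilinear in $(\bv^1,\dot k)$. Since $2\alpha<1$, the map $(\bv,k)\mapsto\tau_k\bv$ is therefore Lipschitz on bounded sets, both on $\Omega$ and on $G\Omega^H_\beta$, when $k$ is given the norm $\|\dot k\|_\infty$. We have $\tau_k\bh=\cL(h+k)$. For smooth $k$, passing to the limit along dyadic approximations gives $\tau_k(\ve\bW)=\ve\cL(w+k/\ve)$ a.s.

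\medskip
The next lemma deals with the linear growth allowed by {\bf (A1)}.

\begin{lm}\label{lm.loc}
For each $h\in\cH$ there are an open neighbourhood $O\subset\Omega$ of $\bh$, a number $\ve_0\in(0,1]$ and a map $\Psi:G\Omega^H_\beta\times[0,1]\to\R^l$ with the following properties.

\noindent{\rm (i)} The set $O$ is bounded in $G\Omega^H_\beta$, and $\Psi$ is Lipschitz on bounded sets.

\noindent{\rm (ii)} If $k\in\cH$ and $\cL(k)\in O$, then $\Psi(\cL(k),0)=\psi(k)$.

\noindent{\rm (iii)} If $0<\ve\le\ve_0$, then $\Psi(\ve\bW,\ve)=Y^\ve$ a.s.\ on $\{\ve\bW\in O\}$.
\end{lm}

\begin{proof}
Take $\rho>\sup_t|\phi_t(h)|$. Multiply the $V_i$ by a smooth compactly supported function that equals $1$ on $\{|y|\le\rho+1\}$. Let $\Phi$ be the map of {\bf (R2)} for the new fields, and put $\Psi=\Pi\Phi_1$. By pathwise uniqueness, the solutions of (\ref{sde}), or of (\ref{ode}), for the old and new fields agree until they leave $\{|y|<\rho\}$. In particular $\Phi(\bh,0)=\phi(h)$. By continuity, we can choose $O$, bounded in $G\Omega^H_\beta$, and $\ve_0$ such that $\sup_t|\Phi_t|<\rho$ on $O\times[0,\ve_0]$. All three assertions follow.
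\end{proof}

\begin{co}\label{co.good}
The rate function $I_1$ is good.
\end{co}

\begin{proof}
By Lemma \ref{lm.loc} (i) and (ii), the map $\bh\mapsto\psi(h)$ is continuous on $\cL(\cH)$ for the topology of $\Omega$. So $\{I_1\le c\}$ is a closed subset of the compact set $\{I_0\le c\}$.
\end{proof}

\subsection{Bump functions}

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. A \emph{bump at} $\bu\in\Omega$ is a function $\chi(N_\bu/R)$ with $R>0$. It equals $1$ near $\bu$. If $R$ is small, it vanishes outside any prescribed neighbourhood of $\bu$.

The following lemma contains all the Malliavin calculus that we need.

\begin{lm}\label{lm.dens}
Let $f:\Omega\to[0,1]$ be a polynomial in finitely many bumps. Then the measure $\E[f(\ve\bW);\,Y^\ve\in\cdot\,]$ has a continuous density $p^\ve_f$, and
\begin{equation}\label{dens}
\int f\,d\mu^\ve=p^\ve_f(a).
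\end{equation}
Moreover, for each $\kappa\in(0,1)$ there are $C,\nu>0$ such that
\begin{equation}\label{poly}
p^\ve_f(a)\le C\ve^{-\nu}\,\mu\bigl(f(\ve\bW)\ne0\bigr)^\kappa\qquad(0<\ve\le1).
\end{equation}
\end{lm}

\begin{proof}
For $\bv=\ve\bW$, the numerator in (\ref{N}) lies in the chaoses of order at most $4m$. Its $L^2$-norm is at most a constant times
\[
(t-s)^{2m}+|\bu^1_{s,t}|^{4m}+|\bu^2_{s,t}|^{2m},
\]
which is integrable against the weight in (\ref{N}) because $\alpha<1/2$. Hence $N_\bu(\ve\bW)$ lies in the same chaoses and is bounded in $L^2$, uniformly in $\ve$. By {\bf (M1)} and the chain rule, every Sobolev norm of $F=f(\ve\bW)$ is bounded in $\ve$. Since $F$ is $\infty$-quasi-continuous, (\ref{sugita}) and {\bf (M2)} give the density and (\ref{dens}).

Let $H=H_l\circ\dots\circ H_1(F)$ be the weight in {\bf (M2)} for $Y=Y^\ve$. By {\bf (M3)}, (\ref{proj}) and the identity $D\sigma^{-1}=-\sigma^{-1}(D\sigma)\sigma^{-1}$, each Sobolev norm of $u_i$ is bounded by a constant times a power of $1/\ve$. The same is then true of $D^*u_i$ and of $H$. By {\bf (M1)}, $H_i(G)$ vanishes a.s.\ where $G$ does, so $H=0$ a.s.\ on $\{F=0\}$. H\"older's inequality now gives
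\[
p^\ve_f(a)\le\E|H|\le\|H\|_{L^{1/(1-\kappa)}}\,\mu(F\neq0)^\kappa ,
\]
which proves (\ref{poly}).
\end{proof}

\section{Lower estimate}\label{sec.low}

Let $U\subset\Omega$ be open, and let $h\in\cM$ with $\bh\in U$. We must show that
\begin{equation}\label{low}
\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(U)\ge-\tfrac12\|h\|^2 .
\end{equation}
By Proposition \ref{pr.reg} and the continuity of $\cL$ on $\cH$, we may assume that $h$ is regular. Then $D\psi(h):\cH\to\R^l$ is onto, and so is its restriction to the dense subspace of smooth paths. Choose smooth $e_1,\dots,e_l\in\cH$ that it maps to the standard basis. For $z\in\R^l$, put $k_z=\sum_jz_je_j$. Then
\begin{equation}\label{lin}
\psi(h+k_z)=a+z+o(|z|)\qquad(z\to0).
\end{equation}

Take $O$, $\ve_0$ and $\Psi$ from Lemma \ref{lm.loc}. Let $f$ be a bump at $\bh$ that vanishes outside $O\cap U$, and let $B$ be an open neighbourhood of $\bh$ on which $f=1$. Put
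\[
g_{\bv,\ve}(z)=\Psi(\tau_{k_z}\bv,\ve).
\]
By Lemma \ref{lm.loc} (i) and {\bf (R3)}, there is $\Lambda>0$ such that $g_{\bv,\ve}$ is $\Lambda$-Lipschitz on $\{|z|\le1\}$ for all $\bv\in O$ and $\ve\in[0,1]$.

\medskip\noindent
{\bf [Step 1]} \emph{A ball of translates lands near $a$.}
Let $\eta\in(0,1]$ be so small that, for $|z|\le\eta$,
\begin{equation}\label{tube}
\tau_{k_z}\bv\in B\qquad\text{and}\qquad|g_{\bv,\ve}(z)-a-z|<\eta/2
\end{equation}
hold at $(\bv,\ve)=(\bh,0)$. Every sufficiently small $\eta$ will do, by (\ref{lin}) and Lemma \ref{lm.loc} (ii). By continuity and the compactness of $\{|z|\le\eta\}$, there are an open neighbourhood $B_\eta\subset O$ of $\bh$ and $\ve_\eta\in(0,\ve_0]$ such that (\ref{tube}) holds for all $\bv\in B_\eta$, $\ve\le\ve_\eta$ and $|z|\le\eta$.

Fix $\ve\in(0,\ve_\eta]$ and $0<r\le\Lambda\eta/2$, and define
\[
G_r=f\cdot\one_{\{|\Psi(\,\cdot\,,\ve)-a|<r\}} .
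\]
Let $\bv\in B_\eta$. By (\ref{tube}), the continuous map $z\mapsto z+a-g_{\bv,\ve}(z)$ sends the ball $\{|z|\le\eta/2\}$ into itself. Brouwer's theorem gives a point $z_0$ of this ball with $g_{\bv,\ve}(z_0)=a$. If $|z-z_0|<r/\Lambda$, then $|z|\le\eta$ and $|g_{\bv,\ve}(z)-a|<r$, so $G_r(\tau_{k_z}\bv)=1$. Writing $\omega$ for the volume of the unit ball of $\R^l$, we conclude that
\begin{equation}\label{count}
\omega\,(r/\Lambda)^l\,\one_{B_\eta}(\bv)\le\int_{|z|\le\eta}G_r(\tau_{k_z}\bv)\,dz\qquad(\bv\in\Omega).
\end{equation}

\noindent
{\bf [Step 2]} \emph{Small translations cost little.}
By {\bf (R3)} and the Cameron--Martin formula, for every smooth $k\in\cH$,
\[
\E\bigl[G_r(\tau_k(\ve\bW))\bigr]=\E\Bigl[G_r(\ve\bW)\exp\Bigl(\frac1\ve\int_0^1\dot k_t\cdot dw_t-\frac{\|k\|^2}{2\ve^2}\Bigr)\Bigr].
\]
Where $G_r(\ve\bW)\ne0$ we have $\ve\bW\in O$, so $\sup_t|\ve w_t|$ is bounded by a constant that depends only on $O$. Also,
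\[
\int_0^1\dot k_t\cdot dw_t=\dot k_1\cdot w_1-\int_0^1\ddot k_t\cdot w_t\,dt .
\]
For $k=k_z$ with $|z|\le\eta$, the exponent is therefore at most $C\eta/\ve^2$, where $C$ depends only on $O$ and $e_1,\dots,e_l$.

Now put $\bv=\ve\bW$ in (\ref{count}) and take expectations. Fubini's theorem and Lemma \ref{lm.loc} (iii) give
\[
(r/\Lambda)^l\,\mu(\ve\bW\in B_\eta)\le\eta^le^{C\eta/\ve^2}\,\E[G_r(\ve\bW)]=\eta^le^{C\eta/\ve^2}\int_{|b-a|<r}p^\ve_f(b)\,db .
\]
Divide by $r^l$ and let $r\searrow0$. Since $p^\ve_f$ is continuous, we obtain from (\ref{dens}) that
\begin{equation}\label{compare}
\mu^\ve(U)\ge p^\ve_f(a)\ge\frac{e^{-C\eta/\ve^2}}{\omega\,(\Lambda\eta)^l}\;\mu(\ve\bW\in B_\eta)\qquad(0<\ve\le\ve_\eta).
\end{equation}
As $B_\eta$ is an open neighbourhood of $\bh$, {\bf (R1)} shows that the left side of (\ref{low}) is at least $-\frac12\|h\|^2-C\eta$. Letting $\eta\searrow0$ proves (\ref{low}). \qed

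\section{Upper estimate}\label{sec.up}

Let $A\subset\Omega$ be closed, and let $c<\inf_AI_1$ be a real number. By {\bf (R1)}, the set $K=\{I_0\le c\}$ is compact (possibly empty).

\medskip\noindent
{\bf [Step 1]} \emph{Each $\bh\in K$ has an open neighbourhood $U_\bh$ such that $\mu^\ve(A\cap U_\bh)=0$ for all small $\ve$.}
If $\bh\notin A$, take the complement of $A$. If $\bh\in A$, then $I_1(\bh)>c\ge I_0(\bh)$, so $\psi(h)\ne a$. Shrinking $O$ and $\ve_0$ in Lemma \ref{lm.loc}, we may assume that $|\Psi-a|\ge r$ on $O\times[0,\ve_0]$ for some $r>0$. Let $f_0$ be a bump at $\bh$ that vanishes outside $O$. For $\ve\le\ve_0$, Lemma \ref{lm.loc} (iii) shows that $f_0(\ve\bW)=0$ a.s.\ on $\{|Y^\ve-a|<r\}$. So $p^\ve_{f_0}$ vanishes near $a$, and $\int f_0\,d\mu^\ve=0$ by (\ref{dens}). Take $U_\bh=\{f_0>0\}$.

\medskip\noindent
{\bf [Step 2]} \emph{One cut-off removes $K$.}
For each $\bh\in K$, choose a bump $f_\bh$ that vanishes outside $U_\bh$ and equals $1$ on an open neighbourhood $B_\bh$ of $\bh$. Cover $K$ by finitely many sets $B_{\bh_1},\dots,B_{\bh_q}$, call their union $B$, and put
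\[
f=\prod_{j=1}^q(1-f_{\bh_j}).
\]
Then $0\le f\le1$, $f=0$ on $B$, and $f=1$ outside $\bigcup_jU_{\bh_j}$. Let $\kappa\in(0,1)$. For small $\ve$, Step 1 and Lemma \ref{lm.dens} give
\[
\mu^\ve(A)\le\int f\,d\mu^\ve\le C\ve^{-\nu}\,\mu(\ve\bW\notin B)^\kappa .
\]
The complement of $B$ is closed, and $I_0>c$ on it. By {\bf (R1)},
\[
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le-\kappa c .
\]
Letting $\kappa\nearrow1$ and $c\nearrow\inf_AI_1$ proves the upper estimate for closed sets. Together with (\ref{low}) and Corollary \ref{co.good}, this completes the proof of Theorem \ref{tm.main}. \qed

\end{document}
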